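\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\tr}{tr}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\pair}[2]{\langle #1|#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\title{Modified Izergin determinant from an operator\\ Vandermonde determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Belliard, Pimenta and Slavnov showed that the partition function of the
inhomogeneous rational six vertex model on a rectangle with four arbitrary walls
is a modified Izergin determinant. We give a short direct proof, for all sizes
of the rectangle at once. The product of the column operators is written as a
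Vandermonde determinant with operator entries, and one anticommutation rule
replaces these entries by numbers. No linear system, interpolation or asymptotic
limit is needed.
\end{abstract}

\section{Introduction}

For several fixed boundary conditions, the partition function of the six vertex
model is a single determinant. The first example was the square lattice with
domain walls, where Korepin's recursion \cite{Kor82} was solved by Izergin
\cite{Ize87}. Rectangles with partial domain walls were treated in
\cite{Kos12,FW12}.

Belliard, Pimenta and Slavnov \cite{BPS24} extended the rational case of these
results to an $m\times n$ lattice with an arbitrary vector on each of its four
sides. The answer is the modified Izergin determinant of \cite{BSV18a}. Their
proof follows the linear system method of \cite{BS19}. Multiple action formulas
and a reduction theorem from \cite{BSV18} give a homogeneous system for $m=n$.
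This system is transformed and solved, the normalization is found from
asymptotics, and $m\ne n$ is reached by further limits. A second determinant
form comes from an identity of \cite{GZZ14}. The later papers \cite{Mot24,CB25}
take the formula as their starting point, and \cite{BP26} carries the linear
system method over to a reflecting end.

The classical way to prove formulas of this kind is the Izergin--Korepin method
\cite{KBI93}. It also applies to a trigonometric counterpart of the present
formula on the square, see \cite[Theorem 4.4]{GN23} and \cite{ABW23}. There one
establishes symmetry, degree bounds and special values of the partition
function, shows that they determine it, and checks the same list for a
determinant known in advance. A variant based on algebraic equations is given in
\cite{MPT23}.

In this note the partition function is computed rather than characterized. We
split the column operator as $\hat B=X+Y$, so that the east wall is an
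eigenvector of $X$ and the west wall is a left eigenvector of $Y$. We then
multiply $\hat B(v_1)\cdots\hat B(v_n)$ by a Vandermonde determinant. In the
resulting operator determinant, $X$ passes through $\hat B$ with no unwanted
terms: each passage changes a sign and turns one factor $v$ into $v+c$. Sending
$X$ to the east and $Y$ to the west leaves a numerical determinant, already
normalized. Apart from elementary properties of determinants, the only input is
the Yang--Baxter equation.

Several ingredients are borrowed. Auxiliary operators that share a boundary
vector with the modified creation operator are used in \cite{BPS24}. Relation
\eqref{exch} is a rearrangement of the standard exchange relations of the
Yang--Baxter algebra, and the identity \eqref{local} behind it is in the spirit
of Baxter's intertwining vectors \cite{Bax73}. Determinants with ordered operator
entries are familiar from the Capelli identity and from Yangians \cite{Mol07}.
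Weighted sums of two Vandermonde matrices appear in \cite{Kos12,FW12,KMNT16},
and the freedom to choose a polynomial basis in them is exploited in
\cite{MPT23}. To our knowledge, the new step is Proposition \ref{prop:pass} and
its use together with the splitting of $\hat B$.

The model is defined in Section \ref{sec:model}, and the operators $X$ and $Y$
are introduced in Section \ref{sec:aux}. The determinant formula, Theorem
\ref{thm:main}, is proved in Section \ref{sec:det}, and Section \ref{sec:conc}
contains some comments. To keep the text self-contained, two standard facts are
proved in Appendices \ref{app:ybe} and \ref{app:det}.

\medskip
\noindent\textbf{Notation.} We follow the conventions of \cite{BPS24}. Fix
$c\neq0$ and put
\begin{equation}
g(u,v)=\frac{c}{u-v},\qquad h(u,v)=\frac{u-v+c}{c},\qquad f(u,v)=g(u,v)h(u,v).
\end{equation}
Let $\bar u=\{u_1,\dots,u_m\}$, $\bar v=\{v_1,\dots,v_n\}$ and
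$\bar v_j=\bar v\setminus\{v_j\}$. A set in an argument of $f$, $g$ or $h$ means
a product over that set. All formulas are identities between rational functions
of the spectral parameters.

\section{Partition function and column operators}\label{sec:model}

Row $i$ of the lattice carries a space $V_{a_i}=\mathbb C^2$ and a parameter
$u_i$. Column $j$ carries $V_{b_j}=\mathbb C^2$ and $v_j$. The vertex weights
are the entries of
\begin{equation}
R_{ab}(u-v)=\frac{u-v}{c}\,I_{ab}+P_{ab},
\end{equation}
where $P$ is the permutation. The walls are given by two vectors
$\ket{\mathsf e},\ket{\mathsf n}$ and two covectors
$\bra{\mathsf w},\bra{\mathsf s}$, or equivalently by the twists
$B=\ket{\mathsf e}\bra{\mathsf w}$ and $\hat B=\ket{\mathsf n}\bra{\mathsf s}$.
Put $\bra W=\bra{\mathsf w}^{\otimes m}$, $\ket E=\ket{\mathsf e}^{\otimes m}$ on
the rows and $\bra S=\bra{\mathsf s}^{\otimes n}$,
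$\ket N=\ket{\mathsf n}^{\otimes n}$ on the columns. The partition function is
\begin{equation}\label{Zdef}
Z_{mn}=Z_{mn}(\bar u|\bar v|B|\hat B)=\bra W\bra S\;
\overrightarrow{\prod_{i=1}^m}\,\overrightarrow{\prod_{j=1}^n}
R_{a_ib_j}(u_i-v_j)\;\ket E\ket N .
\end{equation}
The boundary parameters of \cite{BPS24} are
\begin{equation}\label{chi}
\chi=\frac{\tr(B)\tr(\hat B)}{\tr(B\hat B)}
=\frac{\pair{\mathsf w}{\mathsf e}\pair{\mathsf s}{\mathsf n}}
      {\pair{\mathsf w}{\mathsf n}\pair{\mathsf s}{\mathsf e}},
\qquad \beta=1-\chi .
\end{equation}
We assume that the three traces are nonzero, so that $\chi$ and $1/\chi$ are
defined. The remaining cases are covered at the end of Section \ref{sec:det}.

Define the column monodromy matrix and the column operator by
\begin{equation}
\hat T_b(v)=R_{a_1b}(u_1-v)\cdots R_{a_mb}(u_m-v),\qquad
\hat B(v)={}_b\bra{\mathsf s}\hat T_b(v)\ket{\mathsf n}_b .
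\end{equation}
Two $R$-matrices with no common space commute, so the two products in
\eqref{Zdef} can be interchanged. This gives
\begin{equation}\label{Zcol}
Z_{mn}=\bra W\hat B(v_1)\cdots\hat B(v_n)\ket E .
\end{equation}
Since $R_{ab}=R_{ba}$, it also gives the symmetry between rows and columns,
\begin{equation}\label{flip}
Z_{mn}(\bar u|\bar v|B|\hat B)=Z_{nm}(-\bar v|{-\bar u}|\hat B|B).
\end{equation}
Finally, the Yang--Baxter equation yields the usual RTT relation (Appendix
\ref{app:ybe}),
\begin{equation}\label{RTT}
\hat T_b(v)\hat T_{b'}(v')R_{bb'}(v-v')=R_{bb'}(v-v')\hat T_{b'}(v')\hat T_b(v).
\end{equation}

\section{Auxiliary operators and their action on the walls}\label{sec:aux}

Split the north vector into a multiple of $\ket{\mathsf e}$ and a vector
annihilated by $\bra{\mathsf w}$,
\begin{equation}
\ket{\mathsf n}=\ket x+\ket y,\qquad
\ket x=\frac{\pair{\mathsf w}{\mathsf n}}{\pair{\mathsf w}{\mathsf e}}\ket{\mathsf e},
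\qquad \pair{\mathsf w}{y}=0 .
\end{equation}
Then $\hat B(v)=X(v)+Y(v)$, where
\begin{equation}
X(v)={}_b\bra{\mathsf s}\hat T_b(v)\ket x_b,\qquad
Y(v)={}_b\bra{\mathsf s}\hat T_b(v)\ket y_b .
\end{equation}
At a single vertex we have
\[
R_{ab}(u-v)\ket{\mathsf e}_a\ket x_b=h(u,v)\ket{\mathsf e}_a\ket x_b,\qquad
{}_a\bra{\mathsf w}R_{ab}(u-v)\ket y_b=\frac{1}{g(u,v)}\,\ket y_b\;{}_a\bra{\mathsf w},
\]
because $P_{ab}$ fixes $\ket{\mathsf e}_a\ket x_b$, while
${}_a\bra{\mathsf w}P_{ab}\ket y_b$ contains the factor $\pair{\mathsf w}{y}=0$.
Applying these equalities for $a=a_m,\dots,a_1$ in turn, we get
\begin{equation}\label{eigen}
X(v)\ket E=\xi(v)\ket E,\qquad \bra W Y(v)=\eta(v)\bra W,
\end{equation}
with $\xi(v)=\pair{\mathsf s}{x}h(\bar u,v)$ and
$\eta(v)=\pair{\mathsf s}{y}/g(\bar u,v)$. By \eqref{chi},
$\pair{\mathsf s}{x}=\tr(\hat B)/\chi$ and
$\pair{\mathsf s}{y}=\tr(\hat B)(1-1/\chi)$. Therefore
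\begin{equation}\label{xieta}
\xi(v)=\frac{\tr(\hat B)}{\chi\,g(\bar u,v)}\,f(\bar u,v),\qquad
\eta(v)=-\beta\,\frac{\tr(\hat B)}{\chi\,g(\bar u,v)} .
\end{equation}

We need one exchange relation.

\begin{prop}\label{prop:exch}
The operators $\hat B(v)$ commute with each other, and
\begin{equation}\label{exch}
v\,X(v)\hat B(v')+(v'+c)\,\hat B(v)X(v')
=v'X(v')\hat B(v)+(v+c)\,\hat B(v')X(v).
\end{equation}
\end{prop}

\begin{proof}
The definition of $R$ gives
$\bra{\mathsf s}\bra{\mathsf s}R(v-v')=h(v,v')\bra{\mathsf s}\bra{\mathsf s}$ and
\begin{equation}\label{local}
R(v-v')\Big((v+c)\ket x\ket{\mathsf n}+v'\ket{\mathsf n}\ket x\Big)
=h(v,v')\Big(v\ket x\ket{\mathsf n}+(v'+c)\ket{\mathsf n}\ket x\Big).
\end{equation}
Take the matrix element of \eqref{RTT} between $\bra{\mathsf s}\bra{\mathsf s}$
and $(v+c)\ket x\ket{\mathsf n}+v'\ket{\mathsf n}\ket x$, and cancel $h(v,v')$.
The result is \eqref{exch}. The same computation with $\ket{\mathsf n}$ in place
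of $\ket x$ gives $(v+v'+c)[\hat B(v),\hat B(v')]=0$.
\end{proof}

\section{Operator Vandermonde determinant and the modified Izergin formula}
\label{sec:det}

For operator-valued functions $F_1,\dots,F_n$ of one variable $v$, write
\begin{equation}
(F_1\wedge\dots\wedge F_n)(v_1,\dots,v_n)
=\sum_{\sigma\in S_n}\operatorname{sgn}(\sigma)\,
F_1(v_{\sigma(1)})\cdots F_n(v_{\sigma(n)}).
\end{equation}
This is $\det_n(F_k(v_j))$, with the entries multiplied in the order of the
columns. It is the usual exterior product of matrix-valued forms, and it is
associative: by Laplace expansion, which reorders no operators, a block of
consecutive factors enters only through its own exterior product.

Let $\Delta(\bar v)=\det_n(v_j^{n-k})=\prod_{j<k}(v_j-v_k)$, and define
\begin{equation}
D_n=(v^{n-1}\hat B)\wedge\dots\wedge(v\hat B)\wedge\hat B,\qquad
d_n=\bra W D_n\ket E .
\end{equation}
Here $\hat B$ stands for the function $\hat B(v)$, and $D_0=1$. The entries of
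$D_n$ commute, so $D_n=\Delta(\bar v)\hat B(v_1)\cdots\hat B(v_n)$. By
\eqref{Zcol},
\begin{equation}\label{dZ}
d_n=\Delta(\bar v)Z_{mn},\qquad d_0=\pair WE=\tr(B)^m .
\end{equation}

\begin{prop}\label{prop:pass}
For every $n\ge0$,
\begin{equation}\label{pass}
(v^nX)\wedge D_n=(-1)^n\,D_n\wedge\big((v+c)^nX\big).
\end{equation}
\end{prop}

\begin{proof}
Let $r$ be a polynomial. Multiplied by $r(v)r(v')$, relation \eqref{exch} becomes
the anticommutation rule
\begin{equation}\label{anti}
(v\,rX)\wedge(r\hat B)=-(r\hat B)\wedge\big((v+c)\,rX\big).
\end{equation}
The polynomials $r_k=v^{n-k}(v+c)^{k-1}$, $1\le k\le n$, vanish to different
orders at $0$, so they form a basis of the polynomials of degree less than $n$.
As the operators $\hat B(v_j)$ commute, $D_n$ is a constant multiple of
$(r_1\hat B)\wedge\dots\wedge(r_n\hat B)$. Now
\[
v^n=v\,r_1,\qquad (v+c)\,r_k=v\,r_{k+1},\qquad (v+c)\,r_n=(v+c)^n .
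\]
Hence \eqref{anti}, applied with $r=r_1,\dots,r_n$ in turn, moves $X$ from the
first place to the last and gives \eqref{pass}.
\end{proof}

We can now prove the result of \cite{BPS24} in all four of its forms. As in that
paper, $\lambda_2(\bar u)=1/g(\bar u,\bar v)$.

\begin{theorem}\label{thm:main}
For all $m$ and $n$,
\begin{align}
Z_{mn}
&=\frac{\tr(B)^m\tr(\hat B)^n}{\chi^n}\,\lambda_2(\bar u)\,
\det_n\left(-\beta\delta_{jk}+\frac{f(\bar u,v_j)f(v_j,\bar v_j)}{h(v_j,v_k)}\right)
\label{Z1}\\
&=\frac{\tr(B)^m\tr(\hat B)^n}{\chi^n}\,\lambda_2(\bar u)
\sum_{\bar v\Rightarrow\{\bar v_{\rm I},\bar v_{\rm II}\}}
(-\beta)^{\#\bar v_{\rm II}}f(\bar u,\bar v_{\rm I})f(\bar v_{\rm I},\bar v_{\rm II})
\label{Z2}\\
&=\frac{\tr(B)^m\tr(\hat B)^n}{\chi^m}\,\lambda_2(\bar u)\,
\det_m\left(\delta_{jk}f(u_j,\bar v)-\beta\,\frac{f(u_j,\bar u_j)}{h(u_j,u_k)}\right)
\label{Z3}\\
&=\frac{\tr(B)^m\tr(\hat B)^n}{\chi^m}\,\lambda_2(\bar u)
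\sum_{\bar u\Rightarrow\{\bar u_{\rm I},\bar u_{\rm II}\}}
(-\beta)^{\#\bar u_{\rm I}}f(\bar u_{\rm II},\bar v)f(\bar u_{\rm I},\bar u_{\rm II}).
\label{Z4}
\end{align}
The sums run over all ordered partitions into two possibly empty subsets. The
determinant in \eqref{Z1} is the modified Izergin determinant
$K^{(\beta)}_{mn}(\bar u|\bar v)$.
\end{theorem}

\begin{proof}
Insert $\hat B=X+Y$ in the first factor of $D_{n+1}=(v^n\hat B)\wedge D_n$ and
use \eqref{pass}:
\[
D_{n+1}=(v^nY)\wedge D_n+(-1)^nD_n\wedge\big((v+c)^nX\big).
\]
Take the matrix element between $\bra W$ and $\ket E$. Since $Y$ stands on the
far left and $X$ on the far right, \eqref{eigen} replaces them by $\eta$ and
$\xi$. All factors are now scalar, so $(v+c)^n\xi$ can be moved back to the first
place, which cancels the sign:
\[
d_{n+1}=\big((v+c)^n\xi+v^n\eta\big)\wedge d_n .
\]
Thus $d_n=d_0\det_n\big(\xi(v_j)(v_j+c)^{n-k}+\eta(v_j)v_j^{n-k}\big)$. By
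\eqref{dZ} and \eqref{xieta},
\begin{equation}\label{ZV}
Z_{mn}=\frac{\tr(B)^m\tr(\hat B)^n}{\chi^n}\,\lambda_2(\bar u)\,
\frac{\det_n\big(f(\bar u,v_j)(v_j+c)^{n-k}-\beta v_j^{n-k}\big)}
     {\det_n\big(v_j^{n-k}\big)} .
\end{equation}
Passing from monomials to Lagrange polynomials gives \eqref{Z1}, and expanding
the rows gives \eqref{Z2}. These two steps are written out in Proposition
\ref{prop:det}.

Next apply \eqref{ZV} to the right-hand side of \eqref{flip}. The exchange of $B$
and $\hat B$ preserves $\chi$, and $f(-v,-u)=f(u,v)$, $g(-v,-u)=g(u,v)$. With
$p_k(u)=(c-u)^{m-k}$ we obtain
\[
Z_{mn}=\frac{\tr(B)^m\tr(\hat B)^n}{\chi^m}\,\lambda_2(\bar u)\,
\frac{\det_m\big(f(u_j,\bar v)p_k(u_j)-\beta p_k(u_j+c)\big)}
     {\det_m\big(p_k(u_j+c)\big)} .
\]
The denominator equals $\det_m(p_k(u_j))$, because a Vandermonde determinant is
invariant under a common shift. Proposition \ref{prop:det} now gives \eqref{Z3}
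and \eqref{Z4}.
\end{proof}

The restriction on the traces comes only from the way the answer is written. Put
$\tau=\tr(B\hat B)$, so that $\tau\beta=\tau-\tr(B)\tr(\hat B)$. The constant in
front of \eqref{Z1} is $\tr(B)^{m-n}\tau^n$. For $m\ge n$, absorb one factor
$\tau$ into each row of the determinant. Both sides are then polynomials in the
four wall vectors, so the identity holds for all walls. For $m\le n$ the same
applies to \eqref{Z3}, whose constant is $\tr(\hat B)^{n-m}\tau^m$. This includes
the domain wall case $m=n$, $\tr(B)=\tr(\hat B)=0$, $\tau=1$.

\section{Conclusion}\label{sec:conc}

The formula of Belliard, Pimenta and Slavnov follows from the two eigenvector
equations \eqref{eigen} and the anticommutation rule \eqref{anti}. The
computation also accounts for the shape of the answer. The determinant is
inherited from the Vandermonde determinant, its two terms come from $X$ and $Y$,
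and the single boundary parameter is the ratio
$\beta=-\pair{\mathsf s}{y}/\pair{\mathsf s}{x}$. The equality of the
$n\times n$ and $m\times m$ forms, due to \cite{GZZ14}, is recovered from the
symmetry \eqref{flip} of the lattice.

The dimension of the spaces $V_{a_i}$ and $V_{b_j}$ was never used, so Theorem
\ref{thm:main} holds unchanged for the same $R$-matrix on
$\mathbb C^d\otimes\mathbb C^d$ with twists of rank one. We leave open whether an
analogue of \eqref{anti} in the reflection algebra gives the determinants of
\cite{BP26}.

\appendix

\section{Yang--Baxter equation and RTT relation}\label{app:ybe}

The Yang--Baxter equation reads
\begin{equation}\label{YB}
R_{ab}(u-v)R_{ab'}(u-v')R_{bb'}(v-v')=R_{bb'}(v-v')R_{ab'}(u-v')R_{ab}(u-v).
\end{equation}
To check it, expand the left-hand side in the group algebra of $S_3$. The two
$3$-cycles have the same coefficient $(u-v')/c$, and every other permutation is
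its own inverse. So the left-hand side is fixed by the anti-automorphism
$\sigma\mapsto\sigma^{-1}$, which maps it to the right-hand side. Since
$\hat T_b(v)\hat T_{b'}(v')$ is the ordered product of the pairs
$R_{a_ib}(u_i-v)R_{a_ib'}(u_i-v')$, using \eqref{YB} once for each row gives
\eqref{RTT}.

\section{Forms of the modified Izergin determinant}\label{app:det}

\begin{prop}\label{prop:det}
Let $\bar z=\{z_1,\dots,z_\ell\}$, let $p_1,\dots,p_\ell$ be a basis of the
polynomials of degree less than $\ell$, and let $\xi_j,\eta_j$ be scalars. Then
\begin{align}
\frac{\det_\ell\big(\xi_jp_k(z_j+c)+\eta_jp_k(z_j)\big)}{\det_\ell\big(p_k(z_j)\big)}
&=\det_\ell\left(\eta_j\delta_{jk}+\xi_j\,\frac{f(z_j,\bar z_j)}{h(z_j,z_k)}\right)
\label{B1}\\
&=\sum_{\bar z\Rightarrow\{\bar z_{\rm I},\bar z_{\rm II}\}}
f(\bar z_{\rm I},\bar z_{\rm II})
\prod_{z_j\in\bar z_{\rm I}}\xi_j\prod_{z_j\in\bar z_{\rm II}}\eta_j .
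\label{B2}
\end{align}
\end{prop}

\begin{proof}
A change of basis multiplies both determinants on the left by the same factor, so
their ratio does not depend on the basis. For the Lagrange basis
$p_k(z)=1/g(z,\bar z_k)$ we have
\[
p_k(z_j)=\frac{\delta_{jk}}{g(z_j,\bar z_j)},\qquad
p_k(z_j+c)=h(z_j,\bar z_k)=\frac{h(z_j,\bar z_j)}{h(z_j,z_k)} .
\]
Multiplying row $j$ of both matrices by $g(z_j,\bar z_j)$ gives \eqref{B1}.

For \eqref{B2}, take $p_k(z)=z^{\ell-k}$ and expand the numerator by linearity in
each row. Let $\bar z_{\rm I}$ consist of the $z_j$ for which the term with
$\xi_j$ is chosen. The remaining determinant is the Vandermonde determinant with
these variables shifted by $c$, which equals
$f(\bar z_{\rm I},\bar z_{\rm II})\Delta(\bar z)$.
\end{proof}

\end{document}
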